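\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\p}{\partial}
\renewcommand{\d}{\mathrm d}
\newcommand{\PDO}{$\Psi$DO}

\title[Travel time tomography in anisotropic elasticity]{The pressure wave ray transform and travel time tomography in anisotropic elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
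\begin{abstract}
We study the recovery of the density-normalized stiffness tensor of a three-dimensional elastic medium from the travel times of its fastest (qP) waves. No material symmetry is assumed. We show that a suitable back-projection of the linearized data is elliptic on all $21$ components, provided that the tensor takes values outside a fixed algebraic hypersurface. Near a generic simple medium with this property, the qP travel times between boundary points determine the tensor uniquely and H\"older stably, with no gauge freedom.
\end{abstract}
\maketitle

\section{Introduction}
Let $a=(a_{ijkl}(x))$ be the stiffness tensor of an elastic medium in $\R^3$, divided by the density. It satisfies $a_{ijkl}=a_{jikl}=a_{klij}$ and has $21$ independent components. Assume that the largest eigenvalue $\lambda(x,\xi)$ of the Christoffel matrix $\Gamma_{ik}=\sum a_{ijkl}\xi_j\xi_l$ is simple for $\xi\ne0$, and let $q(x,\xi)$ be a unit eigenvector. The quasi-pressure (qP) waves follow the bicharacteristics $\gamma=(x(s),\xi(s))$ of $\lambda/2$ on the level $\lambda=1$. We study the transform
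\begin{equation}\label{L}
Lf(\gamma)=\int\sum f_{ijkl}(x(s))\,q_i\xi_jq_k\xi_l\,\d s
\end{equation}
of tensor fields $f$ with the same symmetries as $a$. Up to the factor $-1/2$, it is the linearization of the qP travel time \cite{CJ}. The question behind it is whether travel times measured at the boundary determine a fully anisotropic medium.

There are two reasons to expect a negative answer. The travel times are the boundary distances of a Finsler metric, and Finsler metrics are far from being boundary rigid, even modulo diffeomorphisms; see \cite{Iv,BI,ES}. Also, at an isotropic background, \eqref{L} depends only on the $15$ components of the totally symmetric part of $f$, cf.\ \cite{Ba}, and it vanishes when that part is a potential tensor.

The known positive results for smooth media assume a material symmetry. In the isotropic case, the two wave speeds were recovered in \cite{Ra,SUV}. For transversely isotropic media, there are results with ellipsoidal slowness surfaces \cite{MR}, and results on some of the parameters when the others are known or constrained \cite{HUV,Zou}. Without symmetry, piecewise homogeneous media are treated in \cite{CNO}, and a related transform with a homogeneous isotropic background is studied in \cite{IKS}. With sources at all interior points, the qP Finsler metric is determined up to isometry \cite{HILS}. The closest work is that of de~Hoop, Ilmavirta, Lassas and V\'arilly-Alvarado \cite{HILV}. They use irreducibility of the slowness surface to recover a generic constant tensor from a piece of one sheet, and apply this to media with two homogeneous layers. To our knowledge, uniqueness from boundary travel times for smoothly varying media without symmetry has been open, even locally.

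We prove local uniqueness and stability. The main analytic idea is taken from the study of the light ray transform by Lassas, Oksanen, Stefanov and Uhlmann \cite{LOSU}, and has its origins in \cite{GS,SU08,FSU}. If the data are cut off to rays without conjugate points, the back-projection becomes a pseudodifferential operator (\PDO), and its symbol at $(x,\zeta)$ is an integral over the rays through $x$ conormal to $\zeta$. In \cite{LOSU} the unknown is scalar, and one such ray suffices. We use the fact that in three space dimensions these rays form a curve. Each of them contributes a matrix of rank one, and we show that for a generic tensor the integral has rank $21$ \emph{for every} $\zeta$, however short the arc (Theorem~\ref{thm_alg}). We call such tensors non-degenerate.

This has three consequences. Among simple media with non-degenerate values, an open dense set is locally determined by the boundary travel times, with H\"older stability (Theorem~\ref{thm_simple}). It contains all the real-analytic ones, and thus almost every homogeneous medium. A similar statement holds with partial data and conjugate points (Theorem~\ref{thm_partial}). Finally, two real-analytic simple media with the same travel times coincide as soon as they are close and non-degenerate at one boundary point (Theorem~\ref{thm_bdry}). The passage from analytic to generic media follows the plan of Stefanov and Uhlmann \cite{SU05}.

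We do not prove global uniqueness for smooth media. We also do not know whether every medium can be approximated by media which are non-degenerate at all points. Some restriction on the values is necessary: in an isotropic medium, one can change the shear speed without changing $\lambda$.

Section~\ref{sec_hom} deals with constant tensors and contains the algebraic part of the proof. In section~\ref{sec_var}, we invert $L$ for variable media. The applications to travel times are in section~\ref{sec_app}.

\section{The homogeneous case}\label{sec_hom}
Let $\cS$ be the space of stiffness tensors. For $a\in\cS$, write
\[
a(\xi,q)=\sum a_{ijkl}q_i\xi_jq_k\xi_l=q\cdot\Gamma_a(\xi)q.
\]
The dot product is bilinear, also on $\C^3$. The form $a(\xi,q)$ determines $a$, because the symmetrized products of two vectors fill the irreducible cubic $\det=0$, which lies in no quadric. Comparing dimensions, we identify $\cS$ with the space of all biquadratic forms such that $a(\xi,q)=a(q,\xi)$. One element plays a special role:
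\[
e(\xi,q)=(\xi\cdot\xi)(q\cdot q),\qquad \Gamma_e(\xi)=(\xi\cdot\xi)I.
\]

Let $\cS_+\subset\cS$ be the open set of positive definite tensors for which the largest eigenvalue $\lambda(\xi)$ of $\Gamma_a(\xi)$ is simple for all real $\xi\ne0$. For $a\in\cS_+$, the function $\lambda(\xi)=\max_{|q|=1}a(\xi,q)$ is real-analytic for $\xi\neq0$. It is a maximum of positive definite quadratic forms, so its Hessian is positive definite. The Gauss map of $\{\lambda=1\}$ is therefore an analytic diffeomorphism onto $S^2$.

\subsection{Fourier analysis}
For constant $a\in\cS_+$, the rays are lines with velocity $\nabla\lambda(\xi)/2$. Taking the Fourier transform of \eqref{L} across them, we see that $Lf$ determines $\hat f(\zeta)(\xi,q(\xi))$ for $\xi$ on the curve
\[
\mathcal C_\zeta=\{\xi\in\R^3|\;\lambda(\xi)=1,\ \p_\zeta\lambda(\xi)=0\},\qquad \p_\zeta:=\zeta\cdot\nabla_\xi .
\]
It is the preimage of a great circle under the Gauss map, hence an analytic circle.

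\begin{definition}
A tensor $a\in\cS_+$ is \emph{non-degenerate} if for every $\zeta\in\R^3\setminus0$, the only $b\in\cS$ with $b(\xi,q(\xi))=0$ for all $\xi\in\mathcal C_\zeta$ is $b=0$.
\end{definition}

This is an open condition, since $\zeta$ and $b$ can be taken in unit spheres. By analyticity, $\mathcal C_\zeta$ can be replaced by any open arc of it.

\begin{theorem}\label{thm_alg}
There is a non-zero polynomial $\Phi$ on $\cS$ such that every $a\in\cS_+$ with $\Phi(a)\ne0$ is non-degenerate.
\end{theorem}

The rest of the section is devoted to the proof. We work over $\C$, and ``general $a$'' means all $a$ in some non-empty Zariski open subset of the complexification of $\cS$. From now on in this section, $\lambda$ is an independent variable of weight two, and
\[
P(\xi,\lambda)=P_a(\xi,\lambda)=\det(\lambda-\Gamma_a(\xi)).
\]
The curve $\mathcal C_\zeta$ is a real part of the polar curve $P=\p_\zeta P=0$. Such complete intersections are also used in recovering algebraic surfaces from their outlines, see \cite{Fo}. The main difficulty is to show that the polar curve is irreducible for all $\zeta$ simultaneously. We will do this by moving $a$ in the direction $e$, which does not change the eigenvectors.

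\subsection{The surface of polarizations}
Let $X\subset\PP^2\times\PP^2$ be the scheme of pairs $(\xi,q)$ with $\Gamma_a(\xi)q$ parallel to $q$, and let $\pi(\xi,q)=\xi$. Denote by $\Sigma$ the surface $P=0$ in the weighted projective space with coordinates $(\xi,\lambda)$. Assigning to an eigenvector its eigenvalue gives a map $X\to\Sigma$.

\begin{lemma}\label{lem_X}
The following hold for general $a$.

(a) $X$ is a smooth irreducible surface, $H^1(X,\cO_X)=0$, and every section of $\cO_X(1,0)$ is a linear form in $\xi$.

(b) The divisor $R$ of $q\cdot q$ on $X$ is reduced and irreducible, and $\pi(R)$ is not contained in a line.

(c) Every form of bidegree $(2,2)$ vanishing on $X$ equals $Sq\cdot\nabla_qa(\xi,q)$ for a constant antisymmetric matrix $S$.

(d) Outside a finite subset of $\Sigma$ and its preimage, $X\to\Sigma$ is an isomorphism, and $\adj(\lambda-\Gamma_a(\xi))$ is a non-zero multiple of $qq^T$.
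\end{lemma}

\begin{proof}
The scheme $X$ is the zero locus of the section $\Gamma_a(\xi)q\bmod q$ of the ample rank two bundle $\mathcal E=\cO(2)\boxtimes T\PP^2$. For fixed $\xi\ne0$, the map $a\mapsto\Gamma_a(\xi)$ is onto the symmetric matrices, so these sections generate $\mathcal E$. By Bertini's theorem, $X$ is a smooth surface and $R$ is a smooth curve for general $a$. The zero locus of a section of an ample bundle of rank less than the dimension is connected \cite[Theorem~7.1.1]{La}. Applying this on $\PP^2\times\PP^2$ and on $\PP^2\times\{q\cdot q=0\}$, we see that $X$ and $R$ are irreducible.

The ideal sheaf of $X$ has the Koszul resolution
\[
0\to\cO(-4,-3)\to\cO(-2)\boxtimes T^*\PP^2\to\mathcal I\to0 .
\]
Without a twist, or twisted by $\cO(1,0)$, the middle term has no cohomology, and the left one has cohomology in degree four only. So $\mathcal I$ and $\mathcal I(1,0)$ have no cohomology in degrees at most two, which gives (a). Twisted by $\cO(2,2)$, the left term has no cohomology. Hence $H^0(\mathcal I(2,2))\cong H^0(T^*\PP^2(2))\cong\Lambda^2\C^3$, where an antisymmetric matrix $S$ corresponds to $Sq\cdot\Gamma_a(\xi)q$. This is (c).

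Let $h_1,h_2$ be the two hyperplane classes. The class of $X$ is $c_2(\mathcal E)=4h_1^2+6h_1h_2+3h_2^2$. On $X$ we therefore have $h_1^2=3$ and $h_1\cdot R=12$. Since $h_1$ is nef, $R$ is not a component of a divisor of class $h_1$. This completes (b).

Symmetric matrices of rank at most one have codimension three, and $(\xi,\lambda)$ has three projective parameters. Thus for general $a$, the matrix $\lambda-\Gamma_a(\xi)$ has rank two at all but finitely many points of $\Sigma$. Near a point of rank two, it is equivalent to $\diag(1,1,P)$ under invertible row and column operations. So $X$ is the graph of its kernel over $\Sigma$ there. The adjugate is symmetric and non-zero, and its columns lie in that kernel.
\end{proof}

\subsection{Three generic properties}

\begin{lemma}\label{lem_plane}
For general $a$, the restriction of $P$ to $U\times\C$ is irreducible for every two-dimensional subspace $U\subset\C^3$.
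\end{lemma}

\begin{proof}
Fix $U$, and let $\mathcal T$ be the $18$-dimensional space of symmetric $3\times3$ matrices whose entries are quadratic forms on $U$.

We first show that the $B\in\mathcal T$ with $\det B\equiv0$ form a set of dimension at most $11$. Such a $B$ has a homogeneous polynomial null vector $q(\xi)$ without zeros on $U\setminus0$, of degree $d\le2$. Indeed, if $B$ has generic rank two, then $\adj B$ is a polynomial multiple of $qq^T$, so $2d\le4$. Otherwise $B$ is a polynomial multiple of $pp^T$ with $\deg p\le1$, and there is a constant null vector. The quotient of the trivial bundle $\cO^3$ on $\PP(U)$ by $q$ is $\cO(\alpha)\oplus\cO(d-\alpha)$ with $0\le\alpha\le d/2$. The matrix $B$ is an $\cO(2)$-valued symmetric form on this quotient, that is, a section of
\[
\cO(2-2\alpha)\oplus\cO(2-d)\oplus\cO(2-2d+2\alpha).
\]
For $(d,\alpha)=(0,0),(1,0),(2,1),(2,0)$, the spaces of sections have dimensions $9,6,3,4$. The corresponding $q$ depend, up to scale, on $2,5,8,7$ parameters; in the last case the components of $q$ are linearly dependent. The sum is $11$ in each case.

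Let $\mathcal Q\subset\mathcal T$ be the three-dimensional space of scalar matrices. A reducible characteristic polynomial has a factor $\lambda-Q(\xi)$. Hence the set $\mathcal B\subset\mathcal T$ where this happens is $\mathcal Q$-invariant, and $\dim\mathcal B\le14$.

The restrictions of stiffness tensors form the $15$-dimensional space $\cS_U\subset\mathcal T$ of those forms that are symmetric in $(\xi,q)$ on $U\times U$. Since $\xi\cdot\xi$ does not vanish identically on $U$, the space $\cS_U\cap\mathcal Q$ is spanned by $e$. So the addition map $\cS_U\times\mathcal Q\to\mathcal T$ has a one-dimensional kernel. The preimage of $\mathcal B$ under it is $(\mathcal B\cap\cS_U)\times\mathcal Q$, and we get $\dim(\mathcal B\cap\cS_U)\le12$. The bad tensors for a given $U$ thus have codimension at least three, while $U$ has two parameters.
\end{proof}

\begin{lemma}\label{lem_mirror}
For general $a$, there are no $\zeta\in\C^3\setminus0$ and two-dimensional $U\subset\C^3$ such that $\p_\zeta P=0$ on $U\times\C$.
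\end{lemma}

\begin{proof}
The pairs $([\zeta],U)$ form a projective variety, so the bad set is closed and one example is enough. Put
\[
A=\diag(1,0,-1)+\alpha I,\qquad B=\begin{pmatrix}0&1&1\\1&1&1\\1&1&0\end{pmatrix}+\beta I .
\]
These matrices have no common eigenvector. Let $J(u,v)$ be the determinant with the rows $(\tr Y^kA,\tr Y^kB,\tr Y^k)$, $k=0,1,2$, where $Y=uA+vB$. It is a cubic form, and row and column operations show that it is independent of $\alpha,\beta$. Moreover $J(1,0)\ne0$, because $A$ has distinct eigenvalues and the diagonals of $A,B,I$ are linearly independent. Choose $\alpha,\beta$ so that $v_0A-u_0B$ is invertible for each root $(u_0:v_0)$ of $J$. Set $u(\xi)=\xi\cdot A\xi$, $v(\xi)=\xi\cdot B\xi$ and
\[
a(\xi,q)=u(\xi)u(q)+v(\xi)v(q)+e(\xi,q).
\]
Then $J(u(\xi),v(\xi))$ is a product of non-singular quadratic forms, so it does not vanish identically on any $U$.

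If $\p_\zeta P=0$ on $U\times\C$, then $\tr(\Gamma_a^k\p_\zeta\Gamma_a)=0$ on $U$ for $k=0,1,2$. As $\Gamma_a=Y+(\xi\cdot\xi)I$, the same holds with $Y^k$ in place of $\Gamma_a^k$. This is a linear system with determinant $J$ for $\p_\zeta u$, $\p_\zeta v$, $\p_\zeta(\xi\cdot\xi)$, which therefore vanish on $U$. Thus $A\zeta$, $B\zeta$, $\zeta$ are all orthogonal to $U$, and $\zeta$ is a common eigenvector, a contradiction.
\end{proof}

For a $3\times3$ matrix $G$, write $G_\xi=G\xi\cdot\nabla_\xi$ and $G_q=Gq\cdot\nabla_q$.

\begin{lemma}\label{lem_gauge}
For general $a$, the identity $G_\xi a=G_qa$ holds only for scalar $G$.
\end{lemma}

\begin{proof}
It holds for scalar $G$, so let $G\ne0$ be traceless. The dimension of the space of solutions $a$ is upper semicontinuous in $G$, and invariant under scaling and conjugation. It is therefore largest on the unique closed orbit in $\PP(\mathfrak{sl}_3)$, which consists of the nilpotent matrices of rank one. Such a $G$ acts on $\mathrm{Sym}^2\C^3$ with Jordan blocks of sizes $(n_1,n_2,n_3)=(3,2,1)$. The solutions $a$ are the symmetric bilinear forms on $\mathrm{Sym}^2\C^3$ for which this action is self-adjoint. They form a space of dimension $\sum_{i\le j}\min(n_i,n_j)=10$. Since $\dim\PP(\mathfrak{sl}_3)=7$, the bad set has dimension at most $17<21$.
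\end{proof}

\subsection{The polar curves}

\begin{proposition}\label{pr_prime}
For general $a$ and every $\zeta\in\C^3\setminus0$, the ideal $(P,\p_\zeta P)\subset\C[\xi,\lambda]$ is prime, and its zero set has dimension two.
\end{proposition}

\begin{proof}
Fix $a$ satisfying Lemmas~\ref{lem_X}--\ref{lem_mirror} and put $a_s=a+se$. The surface $X$ does not depend on $s$, and $P_{a_s}(\xi,\lambda)=P_a(\xi,\lambda-s\,\xi\cdot\xi)$. So $a_s$ satisfies Lemmas~\ref{lem_X}(d) and \ref{lem_plane} for all $s$, and it satisfies Lemma~\ref{lem_mirror} for all but finitely many $s$. Normalize $\zeta$ to have Hermitian length one. For large $|s|$, let $D_{\zeta,s}$ be the divisor on $X$ of the section
\begin{equation}\label{sec}
(2s)^{-1}\p_\zeta a_s(\xi,q)=(\zeta\cdot\xi)(q\cdot q)+(2s)^{-1}\p_\zeta a(\xi,q).
\end{equation}
Call a curve in $X$ horizontal if $\pi$ does not map it to a point. We claim that for large $|s|$ and all $\zeta$, the divisor $D_{\zeta,s}$ has exactly one horizontal component, and that it has multiplicity one.

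There is at least one, since $h_1\cdot D_{\zeta,s}>0$. If the claim fails, there are $s_j\to\infty$, $\zeta_j\to\zeta$ and decompositions $D_{\zeta_j,s_j}=C_j+C_j'$ into effective divisors, each with a horizontal component. As $H^1(X,\cO_X)=0$, the effective divisors of bounded degree form finitely many complete linear systems. Passing to a subsequence, we may assume that $C_j\to C$ within one linear system and $C_j'\to C'$ within one linear system. By \eqref{sec},
\[
C+C'=H+R,
\]
where $H$ is the divisor of $\zeta\cdot\xi$. By Lemma~\ref{lem_X}(b), $R$ occurs on the right with multiplicity one, so it is missing from one of the summands, say $C$. Then $H-C$ is effective, and $C_j+(H-C)$ is an effective divisor linearly equivalent to $H$. By Lemma~\ref{lem_X}(a), $C_j$ lies over a line $\PP(U_j)$.

Lemma~\ref{lem_X}(d) and the formula $\p_\zeta P=-\tr(\adj(\lambda-\Gamma)\p_\zeta\Gamma)$ show that $\p_{\zeta_j}P_{a_{s_j}}$ vanishes on the image in $\Sigma$ of a horizontal component of $C_j$. By Lemma~\ref{lem_plane}, that image is the whole part of $\Sigma$ over $\PP(U_j)$, and it has three distinct points over a general $\xi\in U_j$. Since $\p_{\zeta_j}P_{a_{s_j}}$ has degree at most two in $\lambda$, it vanishes on $U_j\times\C$. This contradicts Lemma~\ref{lem_mirror} for large $j$, and proves the claim.

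By Lemma~\ref{lem_X}(d) again, the scheme $P_{a_s}=\p_\zeta P_{a_s}=0$ is a reduced irreducible curve away from finitely many points. Two equations in $\C^4$ cannot define a component of dimension less than two. So the corresponding cone is an irreducible, generically reduced surface. It is a complete intersection and has no embedded components, so its ideal is prime.

The set of tensors with the property in the proposition is constructible, by \cite[9.7.7]{EGA} and Chevalley's theorem. It contains $a+se$ for general $a$ and all large $|s|$. A polynomial vanishing on it vanishes at $a+se$ for all $s$, hence at general $a$. The set is thus Zariski dense, and contains a non-empty Zariski open set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_alg}]
The real tensors are Zariski dense. It suffices therefore to show that $a\in\cS_+$ is non-degenerate if it satisfies Lemmas~\ref{lem_X}, \ref{lem_gauge} and Proposition~\ref{pr_prime}. Let $b(\xi,q(\xi))=0$ on $\mathcal C_\zeta$, and put
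\[
P^b=-\tr\big(\adj(\lambda-\Gamma_a)\Gamma_b\big).
\]
At the largest eigenvalue, the adjugate is a multiple of $qq^T$. So $P$, $\p_\zeta P$ and $P^b$ vanish on the real surface $\{(t\xi,t^2)|\;\xi\in\mathcal C_\zeta,\ t>0\}$. The Zariski closure of this surface has dimension two, and Proposition~\ref{pr_prime} gives $P^b\in(P,\p_\zeta P)$. Comparing weighted degrees, we get $P^b=cP+(v\cdot\xi)\p_\zeta P$ with $c\in\C$, $v\in\C^3$. The coefficient of $\lambda^3$ shows that $c=0$.

Let $T=\zeta v^T$, so that $T_\xi=(v\cdot\xi)\p_\zeta$. By Lemma~\ref{lem_X}(d), the form $b-T_\xi a$ vanishes on $X$. By Lemma~\ref{lem_X}(c),
\[
b=T_\xi a+S_qa
\]
with $S$ antisymmetric. Interchanging $\xi$ and $q$, we also have $b=T_qa+S_\xi a$. Therefore $(T-S)_\xi a=(T-S)_qa$, and $T-S$ is scalar by Lemma~\ref{lem_gauge}. Its symmetric part $(\zeta v^T+v\zeta^T)/2$ has rank at most two, so the scalar is zero. Then $v=0$, $S=0$ and $b=0$.
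\end{proof}

\section{The variable coefficient case}\label{sec_var}
A \emph{medium} in an open set $\Omega\subset\R^3$ is a smooth map $a:\Omega\to\cS_+$. We use the $C^\infty$ topology on media. The rays are the unit speed geodesics of the reversible Finsler metric $F$ given by
\begin{equation}\label{F}
\tfrac12F(x,v)^2=\max_\xi\big(v\cdot\xi-\tfrac12\lambda(x,\xi)\big).
\end{equation}
Fix a compact set $K\subset\Omega$ on which $a$ is non-degenerate. A ray $\gamma_0:[0,\ell]\to\Omega$ is \emph{regular} if it has no self-intersections, no pairs of conjugate points, and its endpoints are not in $K$. Other rays are allowed to have conjugate points or to be trapped. We write $\|\cdot\|_t$ for the norm of $H^t(\R^3)$ and fix a Euclidean structure on $\cS$.

\subsection{Rays near a regular ray}
We parameterize the rays $\gamma_z$ near $\gamma_0$ by their initial points on a plane transversal to $\gamma_0$ and their initial directions. In analytic coordinates, $z$ runs over a small ball $\cM\subset\R^4$. Then $(z,s)$ are local coordinates on the unit sphere bundle, and
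\[
Lf(z)=\int_0^\ell w(z,s)\cdot f(\gamma_z(s))\,\d s,
\]
where $w(z,s)\in\cS$ represents the functional $b\mapsto b(\xi,q)$ at the corresponding point of the bicharacteristic. Let $\Omega_0$ be a neighborhood of $K$ whose closure avoids the endpoints of all $\gamma_z$.

Write $\gamma_z(s')-\gamma_z(s)=(s'-s)V(z,s,s')$. The function $V$ is smooth, and it does not vanish if $\cM$ is small. Define
\[
\Psi(z,s,s')=(x,r,\omega)=\big(\gamma_z(s),\,(s'-s)|V|,\,V/|V|\big)\in\R^3\times\R\times S^2,
\]
so that $\gamma_z(s')=x+r\omega$.

\begin{lemma}\label{lem_Psi}
If $\cM$ is small, $\Psi$ is a diffeomorphism from a neighborhood of $\overline\cM\times[0,\ell]^2$ onto an open set. It is analytic if $a$ is analytic.
\end{lemma}

\begin{proof}
For $s\ne s'$, the differential is invertible exactly when that of $(z,s,s')\mapsto(\gamma_z(s),\gamma_z(s'))$ is. This is the absence of conjugate points. For $s=s'$ we have $r=0$ and $\p r/\p s'\ne0$, and $(z,s)\mapsto(x,\omega)$ is a local diffeomorphism. On the compact set $\{0\}\times[0,\ell]^2$, the map $\Psi$ is injective because $\gamma_0$ is. So it is injective nearby. Analyticity follows from that of the Hamiltonian flow.
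\end{proof}

\subsection{The normal operator}
Let $0\le\chi\in C_0^\infty(\cM)$. Changing variables by $\Psi$ in $\int\chi\,Lf\,Lg\,\d z$, we find that on $\Omega_0$ the operator $L'\chi L$ has the form
\begin{equation}\label{NA}
N_Af(x)=\int_{S^2}\int_\R A(x,r,\omega)f(x+r\omega)\,\d r\,\d\omega ,
\end{equation}
where
\begin{equation}\label{A}
A\circ\Psi(z,s,s')=\chi(z)\,|\det \d\Psi|^{-1}\,w(z,s)w(z,s')^T .
\end{equation}
Extended by zero, $A$ is smooth on the set where $x,x+r\omega\in\Omega_0$.

We use the following fact, see \cite[Section~4]{FSU}. For smooth $A$, \eqref{NA} is a classical \PDO\ of order $-1$ with principal symbol
\begin{equation}\label{symb}
2\pi\int_{S^2}A(x,0,\omega)\,\delta(\omega\cdot\zeta)\,\d\omega ,
\end{equation}
and its symbol depends continuously on $A$ in $C^\infty$. In particular, there is a fixed $m$ such that
\begin{equation}\label{bound}
|(N_Af,g)|\le C\|A\|_{C^m}\|f\|_{-1/2}\|g\|_{-1/2},\qquad \supp f,\ \supp g\subset K,
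\end{equation}
where the $C^m$ norm is taken over a fixed compact set.

Now take finitely many regular rays, with the corresponding $\cM_j$, $L_j$, $\chi_j$. We call the cutoffs $\chi_j$ \emph{complete} if every $(x,\zeta)\in K\times S^2$ is conormal at $x$ to some $\gamma_z$ with $z\in\cM_j$ and $\chi_j(z)>0$. The covectors obtained from each $j$ form an open set. By compactness, if every covector over $K$ is conormal to a regular ray, then there are complete cutoffs supported in any prescribed neighborhoods of those rays. For the same reason, the supports of complete cutoffs can be shrunk to compact subsets of $\{\chi_j>0\}$ without losing completeness.

\begin{proposition}\label{pr_ell}
For complete cutoffs, $N=\sum L_j'\chi_jL_j$ is an elliptic \PDO\ of order $-1$ near $K$, and
\begin{equation}\label{Gar}
\|f\|_{-1/2}^2\le C(Nf,f)+C\|f\|_{-3/2}^2,\qquad\supp f\subset K .
\end{equation}
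\end{proposition}

\begin{proof}
By \eqref{A} and \eqref{symb}, the quadratic form of the principal symbol on $b\in\cS$ is the integral of $b(\xi,q(\xi))^2$ over the curve $\mathcal C_\zeta$ of $a(x)$, with a non-negative weight. By completeness, the weight is positive on an open arc. As $a(x)$ is non-degenerate, the symbol is positive definite. Then \eqref{Gar} is G\aa rding's inequality.
\end{proof}

\subsection{Injectivity}
For scalar transforms, injectivity in the analytic category is proved with the analytic wave front set, see \cite{FSU,MST}. For the system at hand, a direct argument with quasi-analytic bounds is shorter.

\begin{proposition}\label{pr_inj}
Let $a$ be analytic and let the $\chi_j$ be complete. If $f$ is smooth, supported in $K$, and $L_jf=0$ on $\{\chi_j>0\}$ for all $j$, then $f=0$.
\end{proposition}

\begin{proof}
Choose complete cutoffs $\tilde\chi_j\le1$ and open sets $Z_j$ with $\supp\tilde\chi_j\subset Z_j\Subset\{\chi_j>0\}$. For $k\ge3$, define
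\[
\chi_{j,k}=\mathbf 1_{Z_j}*\varphi*\varphi_1*\dots*\varphi_k ,
\]
as in \cite[Theorem~1.3.5]{H}. Here $\varphi\ge0$ is a fixed mollifier, and $\varphi_i$ is the normalized characteristic function of the centered cube of side $\epsilon/(i\log k)$. The sum of the sides is at most $2\epsilon$. If $\epsilon$ and $\supp\varphi$ are small, then $\chi_{j,k}\ge\tilde\chi_j$, and $\chi_{j,k}$ is supported in a compact subset of $\{\chi_j>0\}$ independent of $k$. Putting up to $m$ derivatives on $\varphi$ and one on each of $\varphi_1,\varphi_2,\dots$, we get
\[
|\p^\alpha\chi_{j,k}|\le C^{|\alpha|+1}|\alpha|!\,(\log k)^{\max(|\alpha|-m,0)},\qquad|\alpha|\le k+m .
\]
Here and below, the constants do not depend on $k$.

Let $A_k$ be the amplitude of $N_k=\sum_jL_j'\chi_{j,k}L_j$. For $i\le k$, the function $(\log k)^{-i}\chi_{j,k}$ satisfies Cauchy estimates up to order $i+m$. Such estimates survive composition with analytic maps and multiplication by analytic functions. Apart from the cutoff, everything in \eqref{A} is analytic, so
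\begin{equation}\label{Ak}
\|\p_{x_1}^iA_k\|_{C^m}\le(C\log k)^i\,i!,\qquad1\le i\le k .
\end{equation}
Since $\chi_{j,k}\ge\tilde\chi_j$, the estimate \eqref{Gar} holds for $N_k$ uniformly in $k$.

We have $N_kf=0$ in $\Omega_0$. Differentiating \eqref{NA} $p\le k$ times in $x_1$ gives
\[
N_k\p_{x_1}^pf=-\sum_{i=1}^p\binom pi N_{\p^i_{x_1}A_k}\,\p_{x_1}^{p-i}f .
\]
Pair this with $\p_{x_1}^pf$, and use \eqref{bound}, \eqref{Gar}, \eqref{Ak} and $\|\p_{x_1}^pf\|_{-3/2}\le\|\p_{x_1}^{p-1}f\|_{-1/2}$. For $u_p=\|\p_{x_1}^pf\|_{-1/2}/p!$ we obtain
\[
u_p\le\sum_{i=1}^p(C\log k)^iu_{p-i},\qquad1\le p\le k .
\]
By induction, $u_p\le(2C\log k)^pu_0$. Taking $p=k$,
\[
\|\p_{x_1}^kf\|_{-1/2}\le(2Ck\log k)^k\|f\|_{-1/2},\qquad k\ge3 .
\]
For any test function $g$, the function $t\mapsto(f(\cdot+te_1),g)$ has compact support, and its $k$-th derivative is bounded by $C_g(2Ck\log k)^k$. As $\sum1/(k\log k)=\infty$, it vanishes by the Denjoy--Carleman theorem \cite[Theorem~1.3.8]{H}. Hence $f=0$.
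\end{proof}

\subsection{Conclusions}
The same balls $\cM_j$ parameterize the rays of any medium $\tilde a$ close to $a$. Denote the corresponding transforms by $\tilde L_j$.

\begin{theorem}\label{thm_lin}
Let $a$ be analytic in $\Omega$ and non-degenerate on $K$, and let the $\chi_j$ be complete. Then there is $C>0$ such that for all smooth media $\tilde a$ in a neighborhood of $a$, and all $f\in L^2$ supported in $K$,
\begin{equation}\label{lin}
\|f\|_{-1/2}^2\le C\sum_j\int\chi_j\,|\tilde L_jf|^2\,\d z .
\end{equation}
\end{theorem}

\begin{proof}
Suppose that \eqref{lin} fails for $\tilde a=a$. By \eqref{Gar} and Rellich's theorem, there is a non-zero $f\in H^{-1/2}$, supported in $K$, with $(Nf,f)=0$. Since $N\ge0$, the Cauchy--Schwarz inequality gives $Nf=0$ near $K$. Then $f$ is smooth by ellipticity, and $L_jf=0$ on $\{\chi_j>0\}$. This contradicts Proposition~\ref{pr_inj}.

Lemma~\ref{lem_Psi} is stable under small perturbations, and the amplitudes \eqref{A} depend continuously on the medium. By \eqref{bound}, $|((\tilde N-N)f,f)|\le\epsilon\|f\|_{-1/2}^2$ with $\epsilon$ arbitrarily small when $\tilde a$ is close to $a$. This proves the general case.
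\end{proof}

\section{Applications}\label{sec_app}
\subsection{Simple media}
Let $M\subset\R^3$ be the closure of a bounded domain with smooth boundary. A medium on $M$ is \emph{simple} if $\p M$ is strictly convex for the rays, and the exponential map at each point is a $C^1$ diffeomorphism from its domain onto $M$. As in the Riemannian case, the rays then minimize the travel time, and simplicity survives small perturbations of the medium and of $M$. Let $\tau_a(x,y)$ be the travel time between $x,y\in\p M$.

We extend media close to $a$ to a neighborhood of $M$ by adding a fixed continuous linear extension of their difference with $a$ to a fixed extension of $a$. The latter is taken analytic if $a$ is analytic.

\begin{lemma}\label{lem_quad}
Let $a_1,a_2$ lie in a small convex neighborhood of a simple medium, and let $f=a_2-a_1$. If $\gamma$ is the ray of $a_1$ from $x\in\p M$ to $y\in\p M$, and $L$ is the transform of $a_1$, then
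\[
\big|\tau_{a_2}(x,y)-\tau_{a_1}(x,y)+\tfrac12Lf(\gamma)\big|\le C\|f\|_{C^1(M)}^2 ,
\]
with $C$ independent of $a_1,a_2,x,y$.
\end{lemma}

\begin{proof}
View $F$ as a function $F(a,v)$ of the tensor and the velocity. By \eqref{F}, $\p_aF(a,v)b=-b(\xi,q)/2$ when $F(a,v)=1$, where $\xi$ is the maximizer. Let $c_t:[0,1]\to M$ be the geodesic of $a_1+tf$ from $x$ to $y$. Geodesics are critical points of the length, so
\[
\frac{\d}{\d t}\tau_{a_1+tf}(x,y)=\int_0^1\p_aF\big((a_1+tf)(c_t),\dot c_t\big)f(c_t)\,\d u .
\]
At $t=0$, this equals $-Lf(\gamma)/2$.

The geodesic equation is $C^1$ in $(c,\dot c)$, also at $\dot c=0$, by homogeneity. Its $t$-derivative is $O(\|f\|_{C^1})$. The differential of the exponential map is uniformly invertible, hence $\|\p_tc_t\|_{C^1}\le C\|f\|_{C^1}$. The function $\p_aF$ is homogeneous of degree one in $v$, so it is Lipschitz on the relevant compact set. The integral above therefore changes by $O(\|f\|_{C^1}^2)$ as $t$ runs over $[0,1]$.
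\end{proof}

Let $\mathcal A$ be the open set of simple media on $M$ that are non-degenerate at each point.

\begin{theorem}\label{thm_simple}
There is an open dense set $\mathcal G\subset\mathcal A$, containing all real-analytic elements of $\mathcal A$, with the following property. For every $a\in\mathcal G$ and $\theta\in(0,1)$, there are a neighborhood $\mathcal U$ of $a$ and $C>0$ such that
\[
\|a_1-a_2\|_{C^1(M)}\le C\|\tau_{a_1}-\tau_{a_2}\|_{L^\infty(\p M\times\p M)}^\theta,\qquad a_1,a_2\in\mathcal U .
\]
In particular, $\tau_{a_1}=\tau_{a_2}$ implies $a_1=a_2$.
\end{theorem}

We do not assume that $a_1$ and $a_2$ agree on $\p M$. If $M$ is strictly convex in the Euclidean sense, Theorem~\ref{thm_alg} shows that $\mathcal G$ contains a neighborhood of almost every constant tensor in $\cS_+$.

\begin{proof}
Let $\mathcal G$ consist of those $a\in\mathcal A$ for which
\begin{equation}\label{lin2}
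\|\mathbf 1_Mf\|_{-1/2}\le C\sup_\gamma|\tilde Lf(\gamma)|,\qquad f\in C^\infty(M,\cS),
\end{equation}
holds uniformly for $\tilde a$ near $a$. The supremum is over the rays of $\tilde a$ joining boundary points. This set is open by definition.

Let $a\in\mathcal A$ be analytic. Take $K=M$, and let $\Omega$ be the interior of a slightly larger simple domain. Every covector over $M$ is conormal to a regular ray, so complete cutoffs exist. By uniqueness of geodesics, each ray of a nearby medium meets $M$ in at most one segment. Thus Theorem~\ref{thm_lin} gives \eqref{lin2}. Polynomials are dense in $C^\infty(M)$, so $\mathcal G$ is dense in $\mathcal A$.

Let $a\in\mathcal G$. We may assume that $\theta>1/2$. Put $f=a_2-a_1$ and $\delta=\|\tau_{a_1}-\tau_{a_2}\|_{L^\infty}$. By \eqref{lin2} and Lemma~\ref{lem_quad},
\[
\|\mathbf 1_Mf\|_{-1/2}\le C\big(\delta+\|f\|_{C^1}^2\big).
\]
Sobolev embedding and interpolation give $\|f\|_{C^1}\le C\|\mathbf 1_Mf\|_{-1/2}^\theta\|f\|_{C^k}^{1-\theta}$ for some $k=k(\theta)$. Choosing $\mathcal U$ bounded in $C^k$, we get
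\[
\|f\|_{C^1}\le C\delta^\theta+C\|f\|_{C^1}^{2\theta}.
\]
Since $2\theta>1$, the last term is absorbed when $\mathcal U$ is small.
\end{proof}

\subsection{Partial data and conjugate points}
Return to the setting of section~\ref{sec_var}, and let $\gamma$ be a regular ray. By the implicit function theorem, for $\tilde a$ near $a$ and $(x,y)$ near the pair of endpoints of $\gamma$, there is a unique ray of $\tilde a$ close to $\gamma$ that joins $x$ to $y$. Denote its travel time by $\tau^\gamma_{\tilde a}(x,y)$.

\begin{theorem}\label{thm_partial}
Let $a$ be analytic in $\Omega$ and non-degenerate on $K$. Let $\mathcal R$ be a set of regular rays such that every covector over $K$ is conormal to one of them. For each $\gamma\in\mathcal R$, fix any sufficiently small neighborhood $U_\gamma$ of its pair of endpoints. Then for $\theta\in(0,1)$, there are $\gamma_1,\dots,\gamma_J\in\mathcal R$, $C>0$ and a neighborhood $\mathcal U$ of $a$ such that
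\[
\|a_1-a_2\|_{C^1(K)}\le C\max_j\big\|\tau_{a_1}^{\gamma_j}-\tau_{a_2}^{\gamma_j}\big\|_{L^\infty(U_{\gamma_j})}^\theta
\]
for all smooth media $a_1,a_2\in\mathcal U$ that agree outside $K$.
\end{theorem}

\begin{proof}
Choose complete cutoffs $\chi_j$ supported so close to rays $\gamma_j\in\mathcal R$ that the endpoints of the rays in $\supp\chi_j$ lie in $U_{\gamma_j}$, for all media near $a$. The proof of Lemma~\ref{lem_quad} uses only that rays are critical for the length and that their endpoints are not conjugate. So it applies to $\tau^{\gamma_j}$. Combine it with Theorem~\ref{thm_lin} for $\tilde a=a_1$, and interpolate as before.
\end{proof}

\subsection{Analytic media}
When both media are analytic, the assumptions are needed at one point only. The induction below is the usual boundary determination argument, cf.\ \cite{LSU}. Non-degeneracy takes the place of the choice of normal coordinates.

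\begin{theorem}\label{thm_bdry}
Let $a_1$ be simple and non-degenerate at some $x_0\in\p M$. There is $\epsilon>0$ with the following property. If $a_2$ is simple, $|a_2(x_0)-a_1(x_0)|<\epsilon$, and $\tau_{a_1}=\tau_{a_2}$ near $(x_0,x_0)$, then $a_1$ and $a_2$ have the same Taylor series at $x_0$. If both media are analytic, then $a_1=a_2$ in $M$.
\end{theorem}

\begin{proof}
Let $x\in\p M$ be close to $x_0$, with conormal $\zeta$. The unit speed vectors $v\in T_x\p M$ correspond to the points of $\mathcal C_\zeta$. By non-degeneracy, the functionals $\p_aF(a_1(x),v)$, $v\in T_x\p M$, span $\cS^*$. Choose $21$ vectors $v_i\in T_{x_0}\p M$ giving a basis. The map $a\mapsto(F(a,v_i))_i$ is injective on a ball of some radius $\epsilon$ about $a_1(x_0)$, and remains so when the $v_i$ are slightly perturbed. The travel times between nearby boundary points determine $F$ on $T\p M$. Hence $a_1=a_2$ on a neighborhood $Z$ of $x_0$ in $\p M$. We take $Z$ so small that $a_1$ is non-degenerate on it and $\tau_{a_1}=\tau_{a_2}$ on $Z\times Z$.

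Let $\rho\ge0$ be a boundary defining function. Suppose that $a_2-a_1=\rho^kb$ near $Z$, with $k\ge1$ and $b(x)\ne0$ for some $x\in Z$. The two Finsler metrics then satisfy $F_2-F_1=\rho^kg$, where $g(x,v)=\p_aF(a_1(x),v)b(x)$ on $Z$. There is $v\in T_x\p M$ with $g(x,v)\ne0$, say $g(x,v)>0$. Let $y\in Z$ approach $x$ from the direction $v$. The ray of $a_2$ from $x$ to $y$ runs in the interior of $M$, with directions close to $v$. Along it,
\[
\tau_{a_2}(x,y)=\int F_2>\int F_1\ge\tau_{a_1}(x,y),
\]
a contradiction. If $g(x,v)<0$, use the ray of $a_1$ instead. So $b=0$ on $Z$, and by induction $a_2-a_1$ vanishes there to infinite order.
\end{proof}

\end{document}
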